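\documentclass[11pt]{llncs}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\newtheorem{observation}{Observation}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NP}{\mathcal{NP}}

\title{Tight inapproximability for robust facility location with budgeted demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
In soft-capacitated robust facility location, units of supply are bought at facilities of a metric space. An adversary then activates at most $k$ of the $n$ clients, and each active client must be matched to its own unit. El Housni, Goyal and Shmoys gave an $O(\log k/\log\log k)$-approximation and asked whether a constant factor is possible. Our main result is a negative answer under the Small Set Expansion Hypothesis. For every fixed value of $n/k>1$ we rule out the ratio $n/k-\epsilon$, which is tight because $n/k$ is attained by reserving one unit for each client. The proof shows that it is hard to tell a graph that splits into far-apart parts from a graph in which any two large sets are close. We also give an $O(D/\log D)$-approximation in doubling dimension $D$, and show that static assignment policies lose a factor $\Omega(\log k/\log\log k)$.
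\end{abstract}

\section{Introduction}

Stock, vehicles and emergency equipment often have to be positioned before anybody knows where they will be needed. Reserving a unit for every potential request is safe but expensive, and the purpose of planning is to let requests that do not occur together share the same units. In the budgeted model of Bertsimas and Sim~\cite{BS03}, the only information on the demand is a bound $k$ on the number of simultaneous requests. This paper asks how much of the possible sharing an efficient algorithm can find in that model.

We are given a set $\Fa$ of facilities and a set $\Cl$ of $n$ clients in a metric space with distance $d$. One unit of supply at facility $i$ costs $c_i\ge 0$, and a solution is a vector $x\in\mathbb{Z}_{\ge0}^{\Fa}$. For $X\subseteq\Fa$ we write $x(X)=\sum_{i\in X}x_i$. A \emph{scenario} is a set $S\subseteq\Cl$ of at most $k$ clients. Its connection cost $Q(x,S)$ is the minimum of $\sum_{j\in S}d(\varphi(j),j)$ over the maps $\varphi:S\to\Fa$ that send at most $x_i$ clients to each facility $i$. If there is no such map, then $Q(x,S)=\infty$.

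\begin{problem}{\sc Soft-Capacitated Robust Facility Location (SCRFL)}
\begin{itemize}
\item Input: $(\Fa,\Cl,d,c,k)$, with rational distances and costs, and $1\le k\le n$
\item Output: a supply vector $x\in\mathbb{Z}_{\ge0}^{\Fa}$
\item Objective function: minimize $\cost(x)=\sum_{i\in\Fa}c_ix_i+\max_{|S|\le k}Q(x,S)$
\end{itemize}
\end{problem}

We denote the optimal value by $\OPT$. An approximation algorithm only has to output $x$. It is not required to evaluate $\cost(x)$, which involves exponentially many scenarios.

Approximation algorithms for two-stage problems with uncertain demand were studied in~\cite{DGRS05} for an explicit list of scenarios, and in~\cite{FJMM07,GNR14,KKMS13} for scenarios given by a cardinality bound. Constant factors are known there for several problems, including uncapacitated facility location. El Housni, Goyal and Shmoys~\cite{EGS21} introduced SCRFL, where the clients of a scenario compete for the supply. They obtained an $O(\log k/\log\log k)$-approximation from \emph{static policies}, which give each client the same fractional assignment in all scenarios. They left open whether a constant factor can be achieved, even in special cases such as Euclidean metrics. To our knowledge their ratio has not been improved, and no superconstant hardness was known.

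Our lower bound assumes the Small Set Expansion Hypothesis (SSEH) of Raghavendra and Steurer~\cite{RS10}. The closest consequences of SSEH concern balanced edge cuts~\cite{RST12}, vertex expansion~\cite{LRV13} and bicliques~\cite{Man17}. These results bound the size of the boundary of a set. For a metric problem we need more: a small boundary may still offer a short path to every vertex, so we must control all paths of a given length. Recent preprints~\cite{Bon26,OAI26} give hardness results for some cut problems without SSEH. We do not use them.

In this paper we answer the question of~\cite{EGS21} for general metrics, assuming SSEH. Section~\ref{sec:trivial} shows that sharing nothing is an $n/k$-approximation. Section~\ref{sec:doubling} gives an $O(D/\log D)$-approximation in doubling dimension $D$, and Section~\ref{sec:static} shows unconditionally that the bound of~\cite{EGS21} on static policies is tight. The last two sections contain the main result. In Section~\ref{sec:padded} we prove the hardness of a partition problem in which the parts must be far apart. In Section~\ref{sec:inapprox} we deduce that, under SSEH and unless $\PP=\NP$, the ratio $n/k$ is optimal for every fixed value of $n/k$, so that no constant factor is possible. We do not know whether SSEH can be removed, or whether a constant factor is possible for Euclidean metrics of unbounded dimension.

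\section{An $n/k$-approximation for general metrics}
\label{sec:trivial}

Let $p_j=\min_{i\in\Fa}(c_i+d(i,j))$ be the price of serving client $j$ alone, and let $P=\sum_{j\in\Cl}p_j$.

\begin{observation}\label{obs:price}
Every scenario $S$ satisfies $\sum_{j\in S}p_j\le\OPT$.
\end{observation}

Indeed, an optimal solution gives distinct units to the clients of $S$, and it pays for these units and for their connections.

\begin{theorem}\label{thm:trivial}
We have $\frac kn P\le\OPT\le P$, and a solution of cost at most $P$ can be found in polynomial time. Hence SCRFL has an $n/k$-approximation.
\end{theorem}
\begin{proof}
For each client $j$, buy one unit at a facility attaining $p_j$ and reserve it for $j$. This solution costs at most $P$. Averaging Observation~\ref{obs:price} over all sets of $k$ clients gives $\frac knP\le\OPT$.
\qed\end{proof}

\section{An $O(D/\log D)$-approximation for doubling metrics}
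\label{sec:doubling}

Let $D$ be the doubling dimension of $(\Cl,d)$, so that every ball can be covered by at most $2^D$ balls of half its radius. We use a threshold $r$ of order $\OPT/k$. Distances of order $r$ are then affordable in every scenario, and what the optimum cannot serve within the threshold fits into a single scenario. Thresholds of this kind were used for robust covering in~\cite{GNR14} and for makespan minimization with budgeted uncertainty in~\cite{BJPR19}. We combine them with ball growing, which also underlies the analysis of~\cite{EGS21}.

\begin{theorem}\label{thm:doubling}
SCRFL has a polynomial $O(\Lambda/\log\Lambda)$-approximation, where $\Lambda=4+\min\{D,\log_2k\}$. The running time bound does not depend on $D$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:trivial} we may assume $P>0$. Write $|X|_k=\min\{k,|X|\}$. We first describe the algorithm for a fixed $r>0$ and a fixed integer $\tau\ge1$.

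Start with $Y=\Cl$, and let $B_Y(j,t)$ be the set of clients of $Y$ within distance $t$ of $j$. While $Y\neq\emptyset$, choose $j\in Y$ maximizing $|B_Y(j,2\tau r)|$ and put $b_t=|B_Y(j,2tr)|_k$. Choose $t\in\{\tau,\dots,2\tau-1\}$ minimizing $b_{t+1}/b_t$. Create the \emph{group} $B_Y(j,2(t+1)r)$ with \emph{core} $B_Y(j,2tr)$, and remove the group from $Y$.

Denote the groups by $G_a$ and their cores by $Z_a$, and set
\[
 w_a=\min_{i\in\Fa}\bigl(c_i+\max\{0,\,d(i,Z_a)-r\}\bigr).
\]
We buy $|G_a|_k$ units at a facility attaining $w_a$ and reserve them for $G_a$. This is enough in every scenario. As each group has diameter at most $8\tau r$, the solution costs at most
\[
 U(r,\tau)=(8\tau+1)kr+\sum_a|G_a|_k\,w_a .
\]

We prove that (1) $|G_a|_k\le4^{\Lambda/\tau}|Z_a|_k$ for every $a$, and (2) if $r\ge4\,\OPT/k$, then $\sum_a|Z_a|_k\,w_a\le3\,\OPT$.

For (1), cover $B_Y(j,4\tau r)$ by at most $4^D$ balls of radius $\tau r$. If such a ball contains a client $j'\in Y$, then its intersection with $Y$ lies in $B_Y(j',2\tau r)$. The choice of $j$ thus gives $b_{2\tau}\le4^Db_\tau$. We also have $b_{2\tau}\le k\le kb_\tau$. The $\tau$ ratios $b_{t+1}/b_t$ therefore have product at most $4^\Lambda$, which proves (1).

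For (2), let $x^*$ be optimal and let $N_a$ be the set of facilities within distance $r$ of $Z_a$. A core is at distance more than $2r$ from all clients that remain after its group is removed, so the sets $N_a$ are disjoint. Call $a$ \emph{rich} if $x^*(N_a)\ge|Z_a|_k/2$, and \emph{poor} otherwise. Since $w_a\le c_i$ for $i\in N_a$, the rich indices contribute at most $2\sum_ic_ix^*_i\le2\,\OPT$.

For each poor $a$ choose $S_a\subseteq Z_a$ of size $|Z_a|_k$. Suppose that these sets contain more than $k$ clients in total. Each has size at most $k$, so the union $S$ of some of them has size in $[k/2,k]$. In scenario $S$, more than half of each selected $S_a$ is served from outside $N_a$. Hence $Q(x^*,S)>kr/4\ge\OPT$, a contradiction. The union of all the $S_a$ is therefore a scenario. Since $w_a\le p_j$ for $j\in S_a$, the poor indices contribute at most $\OPT$ by Observation~\ref{obs:price}.

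The algorithm tries all $r=2^s\cdot4P/n$ with $s=0,\dots,\lceil\log_2n\rceil$ and all $\tau\le9+2\log_2k$, and keeps the solution with the smallest $U(r,\tau)$. By Theorem~\ref{thm:trivial}, one of these values of $r$ lies in $[4\,\OPT/k,\,8\,\OPT/k]$. For this $r$ and $\tau=\lceil4\Lambda/\log_2\Lambda\rceil$, claims (1) and (2) give $U(r,\tau)\le(64\tau+8+3\sqrt\Lambda)\,\OPT$.
\qed\end{proof}

Subsets of the Euclidean space $\mathbb{R}^D$ have doubling dimension $O(D)$, which gives the following.

\begin{corollary}
For $D\ge2$, SCRFL has an $O(D/\log D)$-approximation in the Euclidean space $\mathbb{R}^D$.
\end{corollary}

\section{An $\Omega(\log k/\log\log k)$ gap for static policies}
\label{sec:static}

Both of our lower bounds use instances of the same form. Let $H$ be a graph on $N$ vertices, $L\ge1$ an integer and $\xi>0$. In the instance $I(H,L,\xi,k)$, every vertex is both a client and a facility, all costs $c_i$ equal $1$, and
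\[
 d(u,v)=\xi\cdot\min\{\dist_H(u,v),L\}.
\]
We say that $H$ is \emph{$\eta$-concentrated} if for any two sets $Y,Y'$ of at least $\eta N$ vertices each, there are $u\in Y$ and $v\in Y'$ with $\dist_H(u,v)\le3$.

\begin{lemma}\label{lem:cheap}
If $H$ is $\eta$-concentrated, then $I(H,L,\xi,k)$ has $\OPT\le k+3\xi k+\xi L\eta N$.
\end{lemma}
\begin{proof}
Buy one unit at each of $k$ arbitrary vertices. Given a scenario, take a maximal matching between its clients and the units, using only pairs at distance at most $3$ in $H$. There are at least as many unmatched units as unmatched clients. By maximality and concentration, fewer than $\eta N$ clients are unmatched. Each of them can be sent to a free unit at cost at most $\xi L$.
\qed\end{proof}

We also need explicit expanders of every size. The next statement is standard: take constant-degree expanders as in~\cite{Din07}, add loops and pass to a power. Throughout, $J$ denotes the matrix that replaces a function by its mean.

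\begin{lemma}\label{lem:expander}
For every $\sigma\in(0,1/2]$ there is $\Delta=(1/\sigma)^{O(1)}$ with the following property. For every $s\ge1$ one can construct, in time polynomial in $s$, a $\Delta$-regular multigraph on $s$ vertices whose transition matrix $X$ satisfies $\|X-J\|\le\sigma$ in operator norm.
\end{lemma}

A static policy consists of real numbers $x_i,y_{ij}\ge0$ such that $\sum_iy_{ij}=1$ for every client $j$, and $\sum_{j\in S}y_{ij}\le x_i$ for every facility $i$ and scenario $S$. Its cost is $\sum_ic_ix_i+\max_S\sum_{j\in S}\sum_id(i,j)y_{ij}$.

\begin{theorem}\label{thm:static}
For infinitely many $k$ there is an instance on which every static policy costs $\Omega(\log k/\log\log k)\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $L\ge2$ and take $\Delta$ from Lemma~\ref{lem:expander} with $\sigma=1/(2L^2)$. Set $k=(\Delta+1)^L$, and let $H$ be the expander on $N=Lk$ vertices. By the expander mixing lemma, $H$ is $L^{-2}$-concentrated. Thus $I(H,L,1,k)$ has $\OPT\le5k$.

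Consider a static policy, and let $z$ be the sum of the $y_{ij}$ over the pairs with $d(i,j)<L$. The clients at distance less than $L$ from a given facility form a scenario, so $\sum_ix_i\ge z$. A uniformly random set of $k$ clients has expected connection cost at least $\frac kN L(N-z)=N-z$. The policy therefore costs at least $N=Lk$. Finally, $L\le\log_2k=O(L\log L)$ implies $L=\Omega(\log k/\log\log k)$.
\qed\end{proof}

\section{Hardness of padded partitions}
\label{sec:padded}

Given a partition of the vertices of a graph, we call a vertex \emph{$L$-padded} if all vertices within distance $L$ of it belong to its part. The aim of this section is the hardness of the following promise problem, for any fixed integers $q\ge2$, $L\ge1$ and any fixed $\eta\in(0,1)$.

\begin{problem}{\sc Padded Partition$(q,L,\eta)$}
\begin{itemize}
\item Input: a graph $H$ on $N$ vertices, where $q$ divides $N$
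\item Yes: there is a partition into $q$ parts of size $N/q$ in which all but at most $\eta N$ vertices are $L$-padded
\item No: $H$ is $\eta$-concentrated
\end{itemize}
\end{problem}

We reduce from small set expansion. For a vertex set $S$ of a regular graph, let $\Phi(S)$ be the probability that a random neighbor of a random vertex of $S$ lies outside $S$.

\begin{problem}{\sc Small Set Expansion$(\zeta,\delta)$}
\begin{itemize}
\item Input: a regular multigraph $G=(V,E)$
\item Yes: some set $S$ with $|S|=\delta|V|$ has $\Phi(S)\le\zeta$
\item No: every set $S$ with $|S|=\delta|V|$ has $\Phi(S)\ge1-\zeta$
\end{itemize}
\end{problem}

SSEH~\cite{RS10} asserts that for every $\zeta>0$ there is $\delta\in(0,1)$ for which this problem is $\NP$-hard. We assume that $\delta|V|$ is an integer and at least $2$, since the other instances are trivial. We also write $G$ for the transition matrix of the graph. Inner products and norms of functions are taken with respect to the uniform probability measure. The No case will be used in the following form.

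\begin{lemma}\label{lem:sse}
Let $G$ be a No instance and $p\ge1$ an integer. Every $\psi:V\to[0,1]$ with $\E\psi\le p\delta$ satisfies $\|G\psi\|^2\le9p^2\zeta\delta$.
\end{lemma}
\begin{proof}
Put $s=\delta|V|$. The functions in the statement form a polytope whose vertices are indicators of sets of size at most $ps$. This polytope also contains $\chi=G\psi$. By bilinearity, $\|G\psi\|^2=\langle\chi,G\psi\rangle\le\langle1_Y,G1_{Y'}\rangle$ for some sets $Y,Y'$ of size at most $ps$. Split each of them into at most $3p$ blocks of size at most $\lfloor s/2\rfloor$. Any two blocks lie in a common set $S$ of size $s$, and $\langle1_S,G1_S\rangle=\delta(1-\Phi(S))\le\zeta\delta$. Summing over the at most $9p^2$ pairs of blocks proves the claim.
\qed\end{proof}

A real function $f$ on a product space $\Omega^R$ has an orthogonal (Efron--Stein) decomposition $f=\sum_{I\subseteq[R]}f^{=I}$. The component $f^{=I}$ is linear in $f$, and it vanishes if $I$ contains a coordinate on which $f$ does not depend. The low-degree influences of $f$ are
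\[
 \Inf^{\le m}_i(f)=\sum_{I\ni i,\ |I|\le m}\|f^{=I}\|^2 .
\]
They are convex in $f$. If $f$ has values in $[0,1]$, then each of them is at most $1$ and their sum is at most $m$. We use a theorem of Dinur, Mossel and Regev, which rests on the invariance principle of~\cite{MOO10}.

\begin{lemma}[{\cite[Theorem 3.1]{DMR09}}]\label{lem:dmr}
Let $T$ be the symmetric transition matrix of an irreducible aperiodic Markov chain on a finite set $\Omega$, and let $\nu\in(0,1)$. There are $\gamma,\kappa\in(0,1)$ and an integer $m\ge1$ such that the following holds for every $R$. If $f,g:\Omega^R\to[0,1]$ satisfy $\E f\ge\nu$, $\E g\ge\nu$ and $\Inf^{\le m}_i(f)<\kappa$ for all $i$, then $\langle f,T^{\otimes R}g\rangle\ge\gamma$.
\end{lemma}

The cited theorem bounds the inner product from below, up to an arbitrarily small error, by a positive Gaussian probability that depends only on $T$ and the two means. To get the form above, scale $f$ and $g$ down to mean $\nu$ and let the error be half of that probability.

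We now describe the reduction. It uses unordered tuples of vertices with a little noise, as in~\cite{RS10}, and it hides most of the coordinates, as in~\cite{RST12}. Each coordinate carries a height that moves along a path. Related gadgets with ordered alphabets appear in~\cite{Lee17,LRV13,Sve13}. In the Yes case, the largest height inside the non-expanding set will be Lipschitz on almost all edges. The essential point is that the constant $\gamma$ governing the No case does not depend on the fraction of exceptional edges. We can thus fix the degree of $H$ first, and then make these edges so rare that most balls of radius $L$ avoid them.

\paragraph{1. Choosing the constants.}
Given $q$, $L$ and $\eta$, set
\[
 \alpha=\frac{\eta}{2q(2L+1)},\qquad b=\Bigl\lceil\frac{32}{\eta^2}\Bigr\rceil,\qquad \lambda=b\Bigl\lceil\ln\frac1\alpha\Bigr\rceil,\qquad M=\Bigl\lceil\frac{\lambda+1}{\alpha}\Bigr\rceil .
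\]
Let $\Omega=\{M-bM+1,\dots,M\}$. Exactly a fraction $1/b$ of its elements is positive. Let $T$ be the lazy walk on $\Omega$ that goes from $t$ to each of $t-1$ and $t+1$ with probability $1/4$ if that element exists, and otherwise stays at $t$. It is symmetric, irreducible and aperiodic. The remaining constants are chosen in this order.
\begin{enumerate}
\item Take $\gamma,\kappa,m$ from Lemma~\ref{lem:dmr} for $T$ and $\nu=\eta/2$. We abbreviate $\Inf_i^{\le m}$ to $\Inf_i$.
\item Take $\Delta$ from Lemma~\ref{lem:expander} for $\sigma=\gamma/6$.
\item Let $\theta$ be the reciprocal of a positive integer, with $8(\lambda+1)\theta(\Delta+2)^L\le\eta/2$.
\item Let $\zeta=\kappa^2\theta^2/(36(\lambda+1)m^2)$. In particular $\zeta\le\theta$.
\end{enumerate}
None of these constants depends on $\delta$. Now fix any $\delta\in(0,1)$ and let $G$ be an instance of {\sc Small Set Expansion}$(\zeta,\delta)$. Put $R=\lceil\lambda/\delta\rceil$, so that $\lambda\le R\delta\le\lambda+1$.

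\paragraph{2. A distribution on pairs of views.}
For $B\in V^R$ and $y\in\Omega^R$, the \emph{view} $[B,y]$ is the multiset
\[
 [B,y]=\{(B_i,y_i): i\in[R],\ y_i>0\}.
\]
It records neither the order of the coordinates nor the coordinates with $y_i\le0$. Let $K=(1-\theta)G+\theta J$. For a tuple $A$ of vertices, $B\sim A$ means that each $B_i$ is drawn independently from $K(A_i,\cdot)$.

\begin{definition}\label{def:D}
Choose $A\in V^R$ uniformly, and then $B\sim A$ and $B'\sim A$ independently. Independently of these, choose $y\in\Omega^R$ uniformly and $y'$ from $T^{\otimes R}(y,\cdot)$. We denote by $\Di$ the distribution of the pair $(w,w')=([B,y],[B',y'])$.
\end{definition}

The distribution $\Di$ is symmetric. Its marginal $\pi$ is the distribution of $[B,y]$ for independent uniform $B$ and $y$.

\begin{lemma}\label{lem:yes}
If $G$ is a Yes instance, there is an integer-valued function $h$ on views such that $\Pr_\pi[h(w)=t]\le\alpha$ for every $t$, and $\Pr_\Di[\,|h(w)-h(w')|>1\,]\le8(\lambda+1)\theta$.
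\end{lemma}
\begin{proof}
Let $S$ have size $\delta|V|$ and $\Phi(S)\le\zeta$. Define
\[
 h([B,y])=\max\bigl(\{0\}\cup\{y_i:B_i\in S\}\bigr),
\]
which depends only on the view. We have $\Pr[h=0]=(1-\delta/b)^R\le e^{-\lambda/b}\le\alpha$. For $t\ge1$, the event $h=t$ requires a coordinate with $B_i\in S$ and $y_i=t$. Its probability is thus at most $R\delta/|\Omega|\le(\lambda+1)/M\le\alpha$.

For each $i$, the probability that exactly one of $A_i,B_i$ lies in $S$ is at most $2\delta(\zeta+\theta)\le4\delta\theta$. The same holds for $A_i,B'_i$. So, except with probability $8R\delta\theta\le8(\lambda+1)\theta$, the sets $\{i:B_i\in S\}$ and $\{i:B'_i\in S\}$ coincide. In that case $|h(w)-h(w')|\le1$, because $|y_i-y'_i|\le1$ for all $i$.
\qed\end{proof}

\paragraph{3. Analyzing the No case.}
Let $f$ be a function from views to $[0,1]$. For $A,B\in V^R$ we define functions from $\Omega^R$ to $[0,1]$ by
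\[
 f_B(y)=f([B,y]),\qquad \bar f_A=\E_{B\sim A}\,f_B .
\]
We check that the hypotheses of Lemma~\ref{lem:dmr} hold for most $A$, starting with the mean.

\begin{lemma}\label{lem:mean}
If $\E_\pi f\ge\eta$, then $\Pr_A[\,\E_y\bar f_A(y)<\eta/2\,]\le1/8$.
\end{lemma}
\begin{proof}
Consider the functions $u_y(A)=\bar f_A(y)$ and $u=\E_yu_y$ on $V^R$. The function $u_y$ depends only on the coordinates in $I_y=\{i:y_i>0\}$. Hence $u^{=I}=\E_y[1_{I\subseteq I_y}\,u_y^{=I}]$, and the Cauchy--Schwarz inequality gives
\[
 \|u^{=I}\|^2\le\Pr_y[I\subseteq I_y]\cdot\E_y\|u_y^{=I}\|^2=b^{-|I|}\,\E_y\|u_y^{=I}\|^2 .
\]
Summing over $I\ne\emptyset$, we get $\Var(u)\le b^{-1}\E_y\|u_y\|^2\le1/b$. Since $\E u=\E_\pi f\ge\eta$, Chebyshev's inequality bounds the probability in the statement by $4/(b\eta^2)\le1/8$.
\qed\end{proof}

\begin{lemma}\label{lem:influence}
If $G$ is a No instance, then $\Pr_A[\,\max_i\Inf_i(\bar f_A)\ge\kappa\,]\le1/4$.
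\end{lemma}
\begin{proof}
Applying the same permutation to $B$ and $y$ does not change $[B,y]$. So permuting $B$ permutes the influences of $f_B$ accordingly, and likewise for $A$ and $\bar f_A$.

For $W\in V^{R-1}$, define $\psi_W:V\to[0,1]$ by
\[
 \psi_W(v)=\E_{U\sim W}\,\Inf_1(f_{(v,U)}).
\]
We first show that $\E_v\psi_W(v)\le(m/\theta)\delta$ for every $W$. To generate $B=(v,U)$, mark each of the coordinates $2,\dots,R$ independently with probability $\theta$. Coordinate $1$ and the marked coordinates receive independent uniform vertices. Every other coordinate receives a random $G$-neighbor of the corresponding entry of $W$. Condition on the set $Z$ of marked coordinates and on the entries outside $Z\cup\{1\}$. The entries in $Z\cup\{1\}$ are then exchangeable, so the values $\Inf_i(f_B)$ with $i\in Z\cup\{1\}$ have the same conditional expectation. As their sum is at most $m$,
\[
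 \E_v\psi_W(v)\le m\,\E\Bigl[\frac1{|Z|+1}\Bigr]=m\,\frac{1-(1-\theta)^R}{\theta R}\le\frac m\theta\,\delta .
\]
The last step uses $R\delta\ge1$.

The function $K\psi_W$ is a convex combination of $G\psi_W$ and its mean, so $\|K\psi_W\|\le\|G\psi_W\|$. Lemma~\ref{lem:sse} with $p=m/\theta$ yields $\|K\psi_W\|^2\le9m^2\zeta\delta/\theta^2$. By convexity of the influences, $\Inf_1(\bar f_{(a,W)})\le(K\psi_W)(a)$ for all $a\in V$. Using the symmetry once more,
\[
 \E_A\sum_{i=1}^R\Inf_i(\bar f_A)^2=R\,\E_{W}\E_a\,\Inf_1(\bar f_{(a,W)})^2\le R\,\E_W\|K\psi_W\|^2\le\frac{9(\lambda+1)m^2\zeta}{\theta^2}=\frac{\kappa^2}4 .
\]
Markov's inequality concludes the proof.
\qed\end{proof}

\begin{lemma}\label{lem:no}
Let $G$ be a No instance, and let $f,g$ be functions from views to $[0,1]$ with $\E_\pi f\ge\eta$ and $\E_\pi g\ge\eta$. Then $\E_\Di[f(w)g(w')]\ge\gamma/2$.
\end{lemma}
\begin{proof}
By Definition~\ref{def:D}, $\E_\Di[f(w)g(w')]=\E_A\langle\bar f_A,T^{\otimes R}\bar g_A\rangle$. Apply Lemma~\ref{lem:mean} to $f$ and $g$, and Lemma~\ref{lem:influence} to $f$. With probability at least $1/2$ over $A$, both $\bar f_A$ and $\bar g_A$ have mean at least $\eta/2$, and $\Inf_i(\bar f_A)<\kappa$ for all $i$. For these $A$ the inner product is at least $\gamma$ by Lemma~\ref{lem:dmr}. For the others it is nonnegative.
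\qed\end{proof}

\paragraph{4. Constructing a graph of bounded degree.}
We turn $\Di$ into a graph by a replacement product, analyzed as in~\cite{RVW02}. If $G$ has degree $d_G$, then all probabilities in $\Di$ are integer multiples of $1/N$, where
\[
 N=q\cdot|V|^R\cdot(d_G|V|/\theta)^{2R}\cdot(4|\Omega|)^R .
\]
This number is divisible by $q$ and polynomial in the size of $G$.

\begin{definition}\label{def:H}
For every pair of views $(w,w')$, the graph $H$ has $N\cdot\Di(w,w')$ vertices with label $(w,w')$. The \emph{cloud} of $w$ consists of the $N\pi(w)$ vertices whose label starts with $w$. On each nonempty cloud we place the $\Delta$-regular expander of Lemma~\ref{lem:expander}. For each unordered pair of distinct views $w,w'$, we add a perfect matching between the vertices labeled $(w,w')$ and those labeled $(w',w)$.
\end{definition}

The matchings exist because $\Di$ is symmetric. The graph $H$ has $N$ vertices and maximum degree at most $\Delta+1$, and it can be built in deterministic polynomial time. Loops and parallel edges have no effect on its distances.

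\begin{lemma}\label{lem:Hyes}
If $G$ is a Yes instance, then $H$ is a Yes instance of {\sc Padded Partition}$(q,L,\eta)$.
\end{lemma}
\begin{proof}
Take $h$ from Lemma~\ref{lem:yes}, and set $h(u)=h(w)$ for every vertex $u$ in the cloud of $w$. Each value of $h$ is taken by at most $\alpha N$ vertices. Call a vertex with label $(w,w')$ \emph{bad} if $|h(w)-h(w')|>1$. There are at most $8(\lambda+1)\theta N$ bad vertices, and $h$ changes by at most $1$ along an edge without bad endpoints. A ball of radius $L$ has at most $(\Delta+2)^L$ vertices. By the choice of $\theta$, at most $\eta N/2$ vertices are within distance $L$ of a bad vertex.

Sort the vertices by $h$ and cut the sorted list into $q$ consecutive parts of size $N/q$. For $a<q$, let $t_a$ be the largest value of $h$ in part $a$. At most $q(2L+1)\alpha N=\eta N/2$ vertices $u$ satisfy $|h(u)-t_a|\le L$ for some $a$.

Let $u$ belong to neither of these two exceptional sets, and let $v$ be within distance $L$ of $u$. Then $|h(u)-h(v)|\le L$, so $h(u)$ and $h(v)$ lie strictly on the same side of every $t_a$. Hence $u$ and $v$ are in the same part, and $u$ is $L$-padded.
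\qed\end{proof}

\begin{lemma}\label{lem:Hno}
If $G$ is a No instance, then $H$ is $\eta$-concentrated.
\end{lemma}
\begin{proof}
Let $X$ be the block-diagonal transition matrix of the expanders, and let $\Pi$ be the matrix that averages over each cloud. Then $\|X-\Pi\|\le\gamma/6$. Let $\Sigma$ be the permutation matrix that swaps the ends of each matching edge and fixes the vertices with a label of the form $(w,w)$. All three matrices have norm at most $1$, so $\|X\Sigma X-\Pi\Sigma\Pi\|\le\gamma/3$.

Let $Y,Y'$ be sets of at least $\eta N$ vertices, and let $f(w)$ and $g(w)$ be their densities in the cloud of $w$. Then $\E_\pi f\ge\eta$ and $\E_\pi g\ge\eta$. By Lemma~\ref{lem:no},
\[
 \langle1_Y,X\Sigma X1_{Y'}\rangle\ge\langle1_Y,\Pi\Sigma\Pi1_{Y'}\rangle-\frac\gamma3=\E_\Di[f(w)g(w')]-\frac\gamma3\ge\frac\gamma6>0 .
\]
Thus $H$ contains a walk of length at most $3$ from $Y$ to $Y'$.
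\qed\end{proof}

\begin{theorem}\label{thm:padded}
Assume SSEH. For all integers $q\ge2$, $L\ge1$ and every $\eta\in(0,1)$, {\sc Padded Partition}$(q,L,\eta)$ is $\NP$-hard, even on graphs whose maximum degree is bounded by a constant depending on $q$, $L$ and $\eta$.
\end{theorem}
\begin{proof}
Step 1 determines $\Delta$ and $\zeta$ from $q$, $L$ and $\eta$. SSEH provides $\delta$ such that {\sc Small Set Expansion}$(\zeta,\delta)$ is $\NP$-hard. By Lemmas~\ref{lem:Hyes} and~\ref{lem:Hno}, the map from $G$ to $H$ is a polynomial reduction from that problem.
\qed\end{proof}

\section{An $n/k-\epsilon$ inapproximability for general metrics}
\label{sec:inapprox}

In a concentrated graph, $k$ units of supply serve every scenario cheaply (Lemma~\ref{lem:cheap}). In a graph with a padded partition, each part needs nearly a full supply of its own.

\begin{lemma}\label{lem:expensive}
Let $H$ be a Yes instance of {\sc Padded Partition}$(q,L,\eta)$. Let $\xi\in(0,1)$ satisfy $\eta\le\xi/(2q)$, and let $k\ge N/q$. Then every solution $x$ of $I(H,L,\xi,k)$ with $x(\Fa)\le(1-\xi)N$ has $\cost(x)\ge\xi^2LN/(2q)$.
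\end{lemma}
\begin{proof}
Some part $S$ of the partition has $x(S)\le(1-\xi)N/q$. It is a scenario, since $|S|=N/q\le k$. Any feasible assignment serves at least $\xi N/q$ of its clients from outside $S$. At least $\xi N/q-\eta N\ge\xi N/(2q)$ of these clients are $L$-padded, and each of them pays $\xi L$.
\qed\end{proof}

A gap between optimal values would not suffice, because we cannot evaluate the cost of the solution returned by an algorithm. We choose $L$ so large that the number of units bought already separates the two cases.

\begin{theorem}\label{thm:main}
Assume SSEH and $\PP\ne\NP$. For every rational $\rho\in(0,1)$ and every $\epsilon>0$, there is no polynomial $(1/\rho-\epsilon)$-approximation for SCRFL on instances with $k=\rho n$. This holds even if $\Fa=\Cl$ and $c_i=1$ for all $i$.
\end{theorem}
\begin{proof}
Suppose that a polynomial algorithm has ratio $\beta<1/\rho$ on these instances. Choose a rational $\xi\in(0,1)$ with $\beta\rho(1+4\xi)<1-\xi$, and an integer $q\ge2$ such that $\rho q$ is an integer. In particular $q\ge1/\rho>\beta$. Set
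\[
 L=\Bigl\lceil\frac{2q^2}{\xi^2}\Bigr\rceil,\qquad\eta=\min\Bigl\{\frac{\xi}{2q},\frac\rho L\Bigr\}.
\]
Let $H$ be an instance of {\sc Padded Partition}$(q,L,\eta)$ with $N$ vertices. Then $k=\rho N$ is an integer and $k\ge N/q$. We run the algorithm on $I(H,L,\xi,k)$, which has $n=N$ clients, and obtain a solution $x$.

If $H$ is a No instance, Lemma~\ref{lem:cheap} gives $\OPT\le(1+4\xi)k$. Therefore
\[
 x(\Fa)\le\cost(x)\le\beta\rho(1+4\xi)N<(1-\xi)N .
\]

Now let $H$ be a Yes instance. Buying one unit at every vertex shows that $\OPT\le N$, so
\[
 \cost(x)\le\beta N<qN\le\frac{\xi^2LN}{2q}.
\]
By Lemma~\ref{lem:expensive}, this forces $x(\Fa)>(1-\xi)N$.

Comparing $x(\Fa)$ with $(1-\xi)N$ thus decides {\sc Padded Partition}$(q,L,\eta)$ in polynomial time, which contradicts Theorem~\ref{thm:padded}.
\qed\end{proof}

Theorem~\ref{thm:trivial} matches this bound for every $\rho$, and $\rho$ can be taken arbitrarily small.

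\begin{corollary}
Assume SSEH and $\PP\ne\NP$. For every fixed value of $n/k$, the best polynomial approximation ratio for SCRFL is exactly $n/k$. In particular, SCRFL has no polynomial constant-factor approximation.
\end{corollary}

\end{document}
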